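\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bN}{\mathbf N}
\title{An Explicit Counterexample for the $L^1$ Counting Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Assani, Buczolich and Mauldin proved that the maximal function
$$\sup_n\frac1n\,\#\left\{k:\frac{f(T^kx)}{k}>\frac1n\right\}$$
satisfies no weak type $(1,1)$ inequality. We prove this in about a page by
writing down a function on a finite cyclic group and counting binary digits.
The same function shows that the $L\log\log L$ condition of Demeter and Quas
for the finiteness of this maximal function is optimal.
\end{abstract}

\section{Introduction}

Let $T$ be an invertible measure preserving transformation of a probability
space $(X,\mathcal B,\mu)$. For $f\in L^1_+(\mu)$ and $n=1,2,\dots$ write
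$$\bN_n(f)(x)=\#\left\{k\ge1:\frac{f(T^kx)}{k}>\frac1n\right\},
\qquad \bN^*(f)(x)=\sup_n\frac{\bN_n(f)(x)}{n}.$$
Each $\bN_n(f)$ is finite a.e., its integral being at most $n\|f\|_1$. Two
questions about the supremum go back to Assani \cite{A1}.

\medskip
\noindent{\bf Counting Problem I.} {\em Is $\bN^*(f)$ finite a.e.\ whenever
$f\in L^1_+(\mu)$?}

\medskip
\noindent{\bf Counting Problem II.} {\em Is $\bN^*$ of weak type $(1,1)$, with
a constant independent of the system?}

\medskip
In \cite{A1} and \cite{A2} Assani proved that $\bN_n(f)/n$ converges a.e.\ when
$f\in L^p_+$, $p>1$, and when $f\in L\log L$. Demeter and Quas \cite{DQ} proved
that $\bN^*(f)$ is finite a.e.\ when $f\in L\log\log L$. In $L^1$ both questions
were answered negatively by Assani, Buczolich and Mauldin \cite{ABM}; see also
the surveys \cite{ABM2} and \cite{AP}. Our purpose is to give a short proof of
the main theorem of \cite{ABM}, which is the second assertion below.

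\begin{theorem}\label{th1}
For every integer $M\ge1$ there are a finite cyclic system
$(X,\mathcal B,\mu,T)$ and a function $f\ge0$ with $\|f\|_1=1$ such that
$$\mu\left\{x:\bN^*(f)(x)>\frac M{32}\right\}\ge1-\frac{12}M.$$
Consequently,
$$\sup_{(X,\mathcal B,\mu,T)}\ \sup_{\|f\|_1=1}\ \sup_{\lambda>0}\
\lambda\cdot\mu\left\{x:\sup_n\frac{\bN_n(f)(x)}n>\lambda\right\}=\infty.$$
\end{theorem}

The proof in \cite{ABM} builds basic systems adapted to a prescribed ``life
function'', nests them by induction to obtain level $k$ systems, and then
normalizes the resulting functions. Here there is no induction: $f$ is given by
a formula, its integral is exactly $1$, and $\bN^*(f)$ is bounded below by a
quarter of a binomial random variable.

The underlying principle is that of \cite{ABM}. A value $h$ of $f$ is counted by
$\bN_n$ from a distance of up to $nh$, so different values of $f$ are averaged
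over windows of different lengths, and many of them can be made to contribute at
the same $n$. Our arrangement of these values is a closed form version of
Ornstein's time delay construction \cite{O}, which Tao \cite{T} adapted to free
groups. There one repeatedly takes two copies of an example and delays one of
them; here each repetition corresponds to one binary digit. Binary digits are
also used by Chen, Ji and Wang \cite{CJW}, in a different construction, to
select a common radius for several averages in their counterexample for rough
maximal operators.

Our function is at most $2^{3^M}$, so the gain in Theorem \ref{th1} has the
order of $\log\log\|f\|_\infty$. The first consequence is therefore a sharp form
of the negative answer to Problem I: the theorem of \cite{DQ} cannot be
improved. We have not seen this statement elsewhere.

\begin{theorem}\label{th2}
Let $T$ be an aperiodic invertible measure preserving transformation of a
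Lebesgue probability space $(X,\mathcal B,\mu)$. Let
$\varphi:[0,\infty)\to[0,\infty)$ be nondecreasing, with
$\varphi(t)=o(\log\log t)$ as $t\to\infty$. Then there is $F\in L^1_+(\mu)$ such
that $\int F\varphi(F)\,d\mu<\infty$ and $\bN^*(F)=\infty$ a.e.
\end{theorem}

The second consequence concerns Bourgain's Return Times Theorem \cite{B}. It was
shown in \cite{ABM} that this theorem fails for the pair $(L^1,L^1)$, and that
even the last term of the averages need not tend to zero. We recover both facts,
with the first function in the smaller class of Theorem \ref{th2}.

\begin{theorem}\label{th3}
Let $F$ be as in Theorem \ref{th2}. For a.e.\ $x$ there are a Bernoulli shift
$(Y,\mathcal G,\nu,S)$ and $g\in L^1_+(\nu)$ such that, for a.e.\ $y$,
$$\frac{F(T^kx)\,g(S^ky)}k>1\quad\text{for infinitely many }k.$$
In particular, the averages $\frac1N\sum_{k=1}^NF(T^kx)g(S^ky)$ have no finite
limit.
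\end{theorem}

Section \ref{sec2} contains the whole proof of Theorem \ref{th1}. The two
consequences are derived in Section \ref{sec3}, and the continuous analog of
$\bN^*$ is treated in Section \ref{sec4}.

\section{Proof of Theorem \ref{th1}}\label{sec2}

Throughout this section $M$ is fixed, and $d_i(x)\in\{0,1\}$ denotes the
coefficient of $2^i$ in the binary expansion of an integer $x\ge0$.

\subsection{The system}

Set
$$K=3^M,\qquad p_l=K+3^l\quad(0\le l\le M).$$
Let $X=\{0,1,\dots,4^K-1\}$ with the uniform probability $\mu$, and let
$Tx=x+1\bmod 4^K$. The digits $d_i$, $0\le i<2K=p_M$, are independent fair bits
on $X$. Define
\begin{equation}\label{def}
c(x)=2\sum_{l=0}^{M-1}3^l\,d_{p_l}(x),\qquad
f(x)=\begin{cases}2^{c(x)}&\text{if $2^{c(x)}$ divides $x$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
We have $0\le c(x)<K$. Once the digits in positions $\ge K$ are fixed, $c$ is
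constant, and $2^c$ divides $x$ with probability $2^{-c}$. Hence
$\int f\,d\mu=1$.

Call $l\in\{0,\dots,M-1\}$ {\em good} for $x$ if
$$d_{p_l}(x)=d_{p_{l+1}-1}(x)=0,$$
and let $G(x)$ be the number of good $l$. These conditions involve $2M$ distinct
digits, so $G$ is binomial with parameters $M$ and $1/4$.

\subsection{The count}

\begin{lemma}\label{count}
Let $x\in X$ and $n=2^{K-c(x)}$. There are at least $nG(x)/2$ integers $k\ge1$
such that $x+k\in X$ and $k\le nf(x+k)$.
\end{lemma}

\begin{proof}
Choose a good $l$ and any $e_0,\dots,e_{l-1}\in\{0,1\}$. Put $e_l=1$ and
$e_j=d_{p_j}(x)$ for $l<j<M$, and set
$$v=2\sum_{j=0}^{M-1}3^je_j,\qquad L=n2^v=2^{K+v-c(x)}.$$
Since $d_{p_l}(x)=0$, the number $v-c(x)$ differs from $2\cdot3^l$ by at most
$2\sum_{j<l}3^j=3^l-1$. Thus
\begin{equation}\label{window}
3^l<v-c(x)<3^{l+1},\qquad\text{that is,}\qquad 2^{p_l+1}\le L\le2^{p_{l+1}-1}.
\end{equation}
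We count the points $y$ of $W=\{x+1,\dots,x+L\}$ at which $f(y)=2^v$.

By the upper bound for $L$ and $d_{p_{l+1}-1}(x)=0$, adding a number $k\le L$ to
$x$ produces no carry into position $p_{l+1}$. So each $y\in W$ has the same
digits as $x$ in positions $\ge p_{l+1}$. In particular $W\subset X$, and a
point $y\in W$ has $f(y)=2^v$ exactly when
$$d_i(y)=0\quad(0\le i<v)\qquad\text{and}\qquad d_{p_j}(y)=e_j\quad(0\le j\le l).$$
As $v<K$, this prescribes $v+l+1$ distinct digits, all in positions $\le p_l$.
By the lower bound for $L$, the set $W$ consists of complete periods modulo
$2^{p_l+1}$. The number of such $y$ is therefore
$$L\cdot2^{-v-l-1}=n2^{-l-1},$$
and for each of them $k=y-x$ satisfies $1\le k\le L=nf(y)$.

The $2^l$ choices of $e_0,\dots,e_{l-1}$ give different values of $v$, and by
\eqref{window} so do different good $l$. Since $f(y)=2^v$, no $y$ is counted
twice. Each good $l$ thus supplies $2^l\cdot n2^{-l-1}=n/2$ integers $k$.
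\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Every $k$ in Lemma \ref{count} satisfies $f(T^kx)/k\ge1/n>1/(2n)$. Hence
\begin{equation}\label{lower}
\bN^*(f)(x)\ge\frac{\bN_{2n}(f)(x)}{2n}\ge\frac{G(x)}4\qquad\text{for all }x\in X.
\end{equation}
Since $G$ has mean $M/4$ and variance $3M/16$, Chebyshev's inequality gives
\begin{equation}\label{cheb}
\mu\{G\le M/8\}\le\frac{3M/16}{(M/8)^2}=\frac{12}M.
\end{equation}
This proves the first assertion. For the second, take $\lambda=M/32$ and let
$M\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{th2} and \ref{th3}}\label{sec3}

From now on $f_M$ and $G_M$ denote the functions $f$ and $G$ of
Section \ref{sec2}, and $P=4^{3^M}$.

\subsection{Proof of Theorem \ref{th2}}

\begin{proof}
By Rohlin's lemma there is a set $B$ such that $B,TB,\dots,T^{P-1}B$ are
disjoint and their union has measure at least $1-1/M$. Let $g_M=f_M(i)$ on
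$T^iB$, $0\le i<P$, and let $g_M=0$ elsewhere. The integers $k$ that
Lemma \ref{count} provides for the point $i$ satisfy $i+k<P$. So, as in
\eqref{lower}, $\bN^*(g_M)\ge G_M(i)/4$ on $T^iB$. With \eqref{cheb} we obtain
$$\int g_M\,d\mu\le1,\qquad g_M\le2^{3^M},\qquad
\mu\{\bN^*(g_M)\le M/32\}\le\frac{13}M.$$

For fixed $j\ge1$ we have $\varphi(2^{3^{jq}})=o(q)$ as $q\to\infty$. Choose an
integer $q_j\ge2^j$ with $\varphi(2^{3^{jq_j}})\le2^{-j}q_j$, and put
$h_j=g_{jq_j}/q_j$. Then
$$\int h_j\,d\mu\le2^{-j},\qquad\int h_j\varphi(h_j)\,d\mu\le2^{-j}.$$
Let $F=\sup_jh_j$. Since $h_j\to0$ a.e., the supremum is attained a.e. Thus
$F\le\sum_jh_j$ and $F\varphi(F)\le\sum_jh_j\varphi(h_j)$ a.e., and both
functions are integrable.

For a positive integer $q$ and any $g\ge0$ we have $\bN_{qn}(g/q)=\bN_n(g)$, and
so $\bN^*(g/q)\ge\bN^*(g)/q$. As $\bN^*$ is monotone, it follows that
$\bN^*(F)\ge\bN^*(g_{jq_j})/q_j$. Hence
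$$\mu\{\bN^*(F)\le j/32\}\le\frac{13}{jq_j}\qquad\text{for every }j,$$
and $\bN^*(F)=\infty$ a.e.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

The link between counting functions and weighted independent variables is due to
Jamison, Orey and Pruitt \cite{JOP}, and its use for return times to Assani
\cite{A1}. We include the short argument.

\begin{proof}
For a.e.\ $x$ every $\bN_n(F)(x)$ is finite while $\bN^*(F)(x)=\infty$. Fix such
an $x$ and choose $n_1<n_2<\cdots$ with $\bN_{n_j}(F)(x)\ge2^jn_j$. Let $S$ be
the shift on $Y=[0,1]^{\Z}$ with product Lebesgue measure $\nu$. Let $g$ be a
function of the zeroth coordinate that equals $n_j$ with probability
$2^{-j}/n_j$, $j\ge1$, and is zero otherwise. Then $\int g\,d\nu=1$. The events
$E_k=\{y:F(T^kx)g(S^ky)>k\}$ are independent, and
$$\sum_{k\ge1}\nu(E_k)=\sum_{j\ge1}\frac{2^{-j}}{n_j}\,\bN_{n_j}(F)(x)=\infty.$$
By the second Borel--Cantelli lemma, a.e.\ $y$ lies in infinitely many $E_k$.
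The last assertion follows because $a_k/k\to0$ whenever the Ces\`aro averages of
a sequence $(a_k)$ have a finite limit.
\end{proof}

\section{The counting problem on an interval}\label{sec4}

Let $m$ be Lebesgue measure. Assani's continuous analog of $\bN^*$ is
$$A(u)(s)=\sup_{\lambda>0}\lambda\cdot
m\left\{0<y<s:\frac{|u(s-y)|}y>\lambda\right\},\qquad0<s<1.$$
In \cite{ABM} it is observed that $A$ is of restricted weak type $(1,1)$, and
the following result is obtained by transference. It can also be read off from
Lemma \ref{count}.

\begin{theorem}
The operator $A$ is not of weak type $(1,1)$.
\end{theorem}

\begin{proof}
For $x=0,\dots,P-1$ put $u=f_M(x)$ on $I_x=(1-\frac{x+1}P,1-\frac xP)$, so that
$\int_0^1u\,dm=1$. Let $s\in I_x$, and let $n$ and $k$ be as in
Lemma \ref{count}. The numbers $y$ with $s-y\in I_{x+k}$ form a subinterval of
$(0,s)$ of length $1/P$, on which
$$y<\frac{k+1}P\le\frac{2k}P\le\frac{2n}P\,u(s-y).$$
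These subintervals are disjoint for different $k$. Taking $\lambda=P/(2n)$ gives
$A(u)(s)\ge G_M(x)/4$. By \eqref{cheb}, $m\{A(u)>M/32\}\ge1-12/M$, and $M$ is
arbitrary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} I. Assani, Strong laws for weighted sums of independent identically
distributed random variables, {\em Duke Math. J.} {\bf 88} (1997), 217--246.

\bibitem{A2} I. Assani, Convergence of the $p$-series for stationary sequences,
{\em New York J. Math.} {\bf 3A} (1997), 15--30.

\bibitem{ABM} I. Assani, Z. Buczolich and R. D. Mauldin, An $L^1$ counting
problem in ergodic theory, {\em J. Anal. Math.} {\bf 95} (2005), 221--241;
arXiv:math/0307384.

\bibitem{ABM2} I. Assani, Z. Buczolich and R. D. Mauldin, Counting and
convergence in ergodic theory, {\em Acta Univ. Carolin. Math. Phys.} {\bf 45}
(2004), no.~2, 5--21.

\bibitem{AP} I. Assani and K. Presser, A survey of the Return Times Theorem,
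arXiv:1209.0856.

\bibitem{B} J. Bourgain, Pointwise ergodic theorems for arithmetic sets, with an
appendix by J. Bourgain, H. Furstenberg, Y. Katznelson and D. S. Ornstein,
{\em Publ. Math. IH\'ES} {\bf 69} (1989), 5--45.

\bibitem{CJW} Y. Chen, Z. Ji and X. Wang, An answer to Stein's open problem on
weak $(1,1)$ bounds for rough maximal operators, arXiv:2612.23352.

\bibitem{DQ} C. Demeter and A. Quas, Weak-$L^1$ estimates and ergodic theorems,
{\em New York J. Math.} {\bf 10} (2004), 169--174.

\bibitem{JOP} B. Jamison, S. Orey and W. Pruitt, Convergence of weighted
averages of independent random variables, {\em Z. Wahrscheinlichkeitstheorie
verw. Gebiete} {\bf 4} (1965), 40--44.

\bibitem{O} D. Ornstein, On the pointwise behavior of iterates of a self-adjoint
operator, {\em J. Math. Mech.} {\bf 18} (1968/69), 473--477.

\bibitem{T} T. Tao, Failure of the $L^1$ pointwise and maximal ergodic theorems
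for the free group, {\em Forum Math. Sigma} {\bf 3} (2015), e27;
arXiv:1505.04725.

\end{thebibliography}
\end{document}
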